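# Low temperature error bounds for the invariant measure of high order integrators of metastable Brownian dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual bounds on the invariant measure error of an integrator for Brownian dynamics grow with the relaxation time, which is exponentially large at low temperature if the potential has several wells. We prove that metastability does not amplify this error. For every Runge–Kutta type scheme of order $p$ and every Morse potential on the torus, the numerical invariant density has pointwise relative error $O(h^p+h^q/\sigma^2)$. Here $h$ is the step size, $\sigma^2$ is proportional to the temperature, and $q\ge p$ is a second order, defined by a deterministic minimisation problem. The term $h^q/\sigma^2$ is optimal. We also obtain a polynomial bound for all smooth potentials, and we treat postprocessed methods.

## 1 Introduction

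We study the overdamped Langevin equation on the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$,
$$dX(t)=f(X(t))\,dt+\sigma\,dW(t),\qquad f=-\nabla V, \tag{1.1}$$
with a smooth potential $V$ and $0<\sigma\le1$. Its invariant probability measure $\mu$ has density proportional to $\rho=e^{-2V/\sigma^2}$. In practice $\mu$ is sampled with a numerical scheme, which has its own invariant measure $\mu^h$. Accuracy of order $p$ is expressed by the estimate
$$\Big|\int\phi\,d\mu^h-\int\phi\,d\mu\Big|\le Ch^p \tag{1.2}$$
for smooth $\phi$. A standard class is that of the Runge–Kutta methods
$$Y_i=X_n+h\sum_j a_{ij}f(Y_j)+\sigma\sqrt h\sum_{k=1}^l d_i^{(k)}\xi_n^{(k)},\qquad X_{n+1}=X_n+h\sum_i b_if(Y_i)+\sigma\sqrt h\,\xi_n^{(1)}, \tag{1.3}$$
with independent standard Gaussian vectors $\xi_n^{(k)}$. Abdulle, Vilmart and Zygalakis [1] gave a criterion for (1.2) that allows $p$ to exceed the weak order. Laurent and Vilmart [10] turned it into algebraic conditions indexed by exotic aromatic forests. This theory has since been developed in several directions [4, 5, 6].

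These results concern $h\to0$ at fixed $\sigma$. The constant in (1.2) is obtained from a Poisson equation or from the decay of the semigroup [7, 12, 18]. Non-asymptotic analyses use a contraction rate or a logarithmic Sobolev constant instead [8, 17, 20]. In each case the bound grows like a power of the relaxation time. If $V$ has several wells, that time is of size $e^{c/\sigma^2}$ [3, 13], so accuracy is guaranteed only for exponentially small steps. Yet this is the regime of molecular simulation, where the main unknowns are the relative weights of the wells. These weights are settled by rare transitions, and (1.2) leaves open whether the order conditions say anything about them at a usable step size.

We show that they do. For a Morse potential and any method (1.3) satisfying the conditions of order $p$, we prove
$$\sup_{\mathbb T^d}\Big|\frac{d\mu^h}{d\mu}-1\Big|\le C\Big(h^p+\frac{h^q}{\sigma^2}\Big) \tag{1.4}$$
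whenever the right-hand side is small, with $C$ independent of $h$ and $\sigma$. The integer $q\ge p$, which we call the low temperature order, is determined by fewer conditions than the usual order. By (1.4), a small step with $h\ll\sigma^{2/q}$ gives every event its correct probability to small relative error, however rare the event is. For example, the explicit method
$$
\begin{aligned}
f_1&=f(X_n),\qquad f_2=f\big(X_n+\tfrac h2f_1+\tfrac\sigma2\sqrt h\,\xi_n\big),\qquad f_3=f\big(X_n-\tfrac{5h}3f_1+\tfrac{2h}3f_2\big),\\
X_{n+1}&=X_n+\tfrac h6(f_1+4f_2+f_3)+\sigma\sqrt h\,\xi_n
\end{aligned} \tag{1.5}
$$
has $p=2$ and $q=3$.

To our knowledge, no earlier bound on the invariant measure error of these schemes is polynomial in $1/\sigma$ for general multiwell potentials. The closest results are of three kinds.

- For finite Markov chains, small relative changes of the transition probabilities cause small relative changes of the invariant law, whatever the spectral gap [16, 19]. The general bound is proportional to the number of states. Resolving one step of (1.3) requires about $(\sigma\sqrt h)^{-d}$ states, which destroys the order in $h$.
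- The discrete Freidlin–Wentzell theory [9] describes the limit $\sigma\to0$ at fixed $h$, on the logarithmic scale.
- Bounds on the relative Fisher information [2] do not involve the gap, but they do not control the weights of the wells.

Our proof borrows Moser's flow method [14], the interpolation of a scheme by a conditional velocity as in [20], Nummelin's splitting [15], exponential Lyapunov functions as in [13], and the flux viewpoint of [3].

Section 2 states the assumptions and the main theorem. Section 3 shows that a small deterministic correction makes any scheme of order $p$ preserve $\mu$ exactly. Section 4 proves that the invariant measure is stable under the removal of this correction. Section 5 gives the low temperature order conditions, proves optimality, and treats postprocessors.

## 2 Preliminaries

Functions on $\mathbb T^d$ are identified with periodic functions, and $\|\cdot\|$ is the supremum norm. Unless stated otherwise, the constants $C$, $c>0$ and those implied by $O(\cdot)$ are independent of $h$, $\sigma$ and the space variables. We write $O_\sigma(\cdot)$ when they may depend on $\sigma$ and on a test function. The step is at most $h_0$, which we decrease when needed.

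We consider schemes of the form
$$X_{n+1}=\Psi(X_n,h,\sigma\sqrt h\,\xi_n),\qquad \Psi(x,h,z)=x+z_1+hF(x,h,z), \tag{2.1}$$
where $z=(z_1,\dots,z_l)\in\mathbb R^{ld}$ and the $\xi_n\sim\mathcal N(0,I_{ld})$ are independent.

**Assumption 2.1.** *The map $F$ is smooth on $\mathbb R^d\times[0,h_0]\times\mathbb R^{ld}$ and periodic in $x$. It may depend on $\sigma$, but $F$ and each of its derivatives are bounded uniformly in $\sigma$, and*
$$|F(x,h,0)-f(x)|\le Ch\,(|f(x)|+\sigma). \tag{2.2}$$

Every method (1.3) with $\sum b_i=1$, explicit or implicit, satisfies this assumption with $F$ independent of $\sigma$. This follows from the implicit function theorem, since $f(Y_i)=O(|f(x)|)$ when $z=0$.

Let $P=P_h$ be the transition kernel. It has a positive continuous density on the torus (see the proof of Lemma 4.1). The scheme is therefore ergodic, and $\psi=d\mu^h/d\mu$ is bounded. We write the weak Taylor expansion as $P\phi=\phi+h\mathcal A_0\phi+h^2\mathcal A_1\phi+\cdots$, where $\mathcal A_0=\mathcal L=f\cdot\nabla+\frac{\sigma^2}2\Delta$.

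**Definition 2.2.** *The scheme has* order $p\ge1$ *if, for every $\sigma$ and every smooth $\phi$,*
$$\int P\phi\,d\mu=\int\phi\,d\mu+O_\sigma(h^{p+1}). \tag{2.3}$$
*If $F$ does not depend on $\sigma$, the scheme has* low temperature order $q$ *if*
$$V_h(y):=\min\Big\{V(x)+\frac{|z|^2}{4h}\ :\ \Psi(x,h,z)=y\Big\}=V(y)+O(h^{q+1}). \tag{2.4}$$

Condition (2.3) reads $\mathcal A_j^*\rho=0$ for $j<p$. It is the criterion of [1], and it is what the order conditions of [10] ensure. The function $V_h$ is the large deviation rate, as $\sigma\to0$, of the law after one step from $\mu$, up to normalisation. Order $p$ implies low temperature order $p$ (Remark 3.4).

**Theorem 2.3.** *Let the scheme (2.1) satisfy Assumption 2.1 and have order $p$. There exist $\varepsilon_0,C>0$ such that the following holds for all $\sigma\in(0,1]$ and $h\in(0,h_0]$.*

*(i) For any smooth $V$, if $h^p\sigma^{-d-4}\le\varepsilon_0$, then*
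$$\|\psi-1\|\le Ch^p\sigma^{-d-4}.$$
*The constants depend only on $d$, $l$, $p$, the constant in (2.2), and bounds on finitely many derivatives of $V$ and $F$.*

*(ii) Let all critical points of $V$ be nondegenerate. Take $q=p$ or, if $F$ does not depend on $\sigma$, any low temperature order $q\ge p$ of the scheme. If $\varepsilon:=h^p+h^q/\sigma^2\le\varepsilon_0$, then*
$$\|\psi-1\|\le C\varepsilon .$$

In case (i) we set $q=p$ and define $\varepsilon$ in the same way.

**Remark 2.4.** In case (ii), the total variation distance between $\mu^h$ and $\mu$ is at most $C\varepsilon$ with no smallness condition, since this is trivial for $\varepsilon>\varepsilon_0$. For $\varepsilon$ small, the free energy $-\frac{\sigma^2}2\log\mu(A)$ of every set $A$ of positive measure is reproduced up to $O(\sigma^2h^p+h^q)$. The constants depend on the dimension. We make no claim on that dependence, on unbounded domains, or on kinetic Langevin dynamics.

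## 3 Transport fields and exact correctors

This section uses neither (2.2) nor the value of the coefficient of $z_1$ in (2.1), which may be any constant.

### 3.1 The transport field of a scheme

As the step grows from $0$ to $h$, the measure $\mu P_h$ moves along a vector field. This field stays smooth as $\sigma\to0$, although $\mu$ concentrates.

**Proposition 3.1.** *There is a vector field $v(h,\cdot)$ on $\mathbb T^d$, continuous in $h$, whose flow from time $0$ to time $h$ sends $\mu$ to $\mu P_h$. For every $m$, and in every $C^k$ norm,*
$$v(h,\cdot)=\sum_{j<m}h^jv_j+O(h^m),\qquad v_j=O(1).$$
*If $F$ does not depend on $\sigma$, there is a field $v^0(h,\cdot)\sim\sum h^jv_j^0$, independent of $\sigma$, such that $v_j=v_j^0+O(\sigma^2)$ in every $C^k$ norm. The function $V_h$ is then smooth in $(h,y)$, and*
$$\partial_hV_h+v^0\cdot\nabla V_h=0,\qquad V_0=V. \tag{3.1}$$
*If moreover $\nabla V(y)=0$ and $F(y,\cdot,0)=0$, then $v^0(\cdot,y)=0$.*

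The proof rests on a uniform version of Laplace's method. For small $h$, the map $x\mapsto\Psi(x,h,z)$ has an inverse $\chi(\cdot,h,z)$, whose derivatives of positive order are bounded. Write $h=\delta^2$, allowing $\delta<0$, and let
$$X\sim\mu,\qquad \eta\sim\mathcal N(0,\sigma^2I_{ld}),\qquad Y_\delta=\Psi(X,\delta^2,\delta\eta),$$
with $X$ and $\eta$ independent. The joint density of $(Y_\delta,\eta)$ is proportional to $a\,e^{-2S/\sigma^2}$, where
$$S(y,\delta,\eta)=V\big(\chi(y,\delta^2,\delta\eta)\big)+\tfrac14|\eta|^2,\qquad a=\det\partial_y\chi=1+O(\delta^2).$$
Since $\nabla_\eta^2S=\frac12I+O(\delta^2)$, the function $S$ has a unique minimiser $\eta_*(y,\delta)$. It is bounded, as are all its derivatives.

Let $\mathcal P$ be the algebra of smooth functions $g(y,\delta,\eta)$, periodic in $y$, each of whose derivatives (including $g$ itself) is bounded by a polynomial in $|\eta|$, uniformly in $y$, $\delta$ and $\sigma$. We write $g_*$ for the value at $\eta_*$, and $\langle g\rangle(y,\delta)$ for the conditional expectation given $Y_\delta=y$.

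**Lemma 3.2.** *For $g\in\mathcal P$, the functions $\langle g\rangle$ and $\sigma^{-2}(\langle g\rangle-g_*)$, and all their derivatives in $(y,\delta)$, are bounded uniformly in $\sigma$.*

*Proof.* By uniform convexity, the conditional density of $\eta$ is at most $C\sigma^{-ld}e^{-c|\eta-\eta_*|^2/\sigma^2}$. Hence averages of elements of $\mathcal P$ are bounded.

Let $\eta_t=\eta_*+t(\eta-\eta_*)$. Then $g-g_*=w_g\cdot\nabla_\eta S$, where
$$w_g=\Big(\int_0^1\nabla_\eta^2S(\eta_t)\,dt\Big)^{-1}\int_0^1\nabla_\eta g(\eta_t)\,dt$$
has components in $\mathcal P$. Integration by parts gives, for $g'\in\mathcal P$,
$$\langle(g-g_*)g'\rangle=\tfrac{\sigma^2}2\big\langle a^{-1}\operatorname{div}_\eta(a\,g'w_g)\big\rangle. \tag{3.2}$$
Consequently $\sigma^{-2}\operatorname{Cov}(g,g')$ is a polynomial in averages of elements of $\mathcal P$. For a derivative $\partial$ in $y$ or $\delta$,
$$\partial\langle g\rangle=\langle\partial g\rangle+\operatorname{Cov}(\partial\log a,g)-2\sigma^{-2}\operatorname{Cov}(\partial S,g).$$
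The algebra generated by the averages is thus stable under differentiation, and all its elements are bounded. By (3.2) with $g'=1$, it contains $\sigma^{-2}(\langle g\rangle-g_*)$. ∎

*Proof of Proposition 3.1.* We have $\partial_\delta Y_\delta=G(Y_\delta,\delta,\eta)$, where $G$ has components in $\mathcal P$. Hence
$$\frac d{d\delta}\mathbb E\phi(Y_\delta)=\mathbb E\big[(\nabla\phi\cdot\langle G\rangle)(Y_\delta)\big].$$
Under $(\delta,\eta)\mapsto(-\delta,-\eta)$, the functions $S$ and $a$ are even and $G$ is odd. So $\langle G\rangle$ and $G_*$ are odd in $\delta$. Set $v=\langle G\rangle/(2\delta)$ and $v^0=G_*/(2\delta)$. The expansions follow from Lemma 3.2 and Taylor's formula in $\delta$. The measures $\mu P_h$ solve the continuity equation with the Lipschitz field $v$, so they are transported by its flow.

Now let $F$ be independent of $\sigma$. Then $V_h=S_*$ is smooth and even in $\delta$, hence smooth in $h$. The quantity $S(Y_\delta,\delta,\eta)=V(X)+|\eta|^2/4$ does not depend on $\delta$, so $\partial_\delta S+G\cdot\nabla_yS=0$. Evaluating at $\eta_*$, where $\nabla_\eta S=0$, gives (3.1). Under the last hypothesis, $\chi(y,h,0)=y$, so that $\eta_*=0$ and $G_*=0$ at $y$. ∎

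### 3.2 The exact corrector

Let $r=d(\mu P)/d\mu$.

**Theorem 3.3.** *In both cases of Theorem 2.3, there is a diffeomorphism $T$ of $\mathbb T^d$ that sends $\mu P$ to $\mu$ and satisfies*
$$\|T-\mathrm{id}\|_{C^1}\le Ch\sigma^2\varepsilon. \tag{3.3}$$
*If $h\varepsilon\le1$, then*
$$|\log r(y)|\le Ch\varepsilon\,(|f(y)|+\sigma^2). \tag{3.4}$$

*Proof.* We construct a field $w$ that is close to $v$ and preserves $\mu$ exactly.

Fix $\sigma$ and apply (2.3) to the test functions $\nabla\phi\cdot v_j$. This gives
$$(\mu P_h-\mu)(\phi)=\int_0^h\mu P_s\big(\nabla\phi\cdot v(s)\big)\,ds=\sum_{j<p}\frac{h^{j+1}}{j+1}\,\mu(\nabla\phi\cdot v_j)+O_\sigma(h^{p+1}). \tag{3.5}$$
The left-hand side is $O_\sigma(h^{p+1})$. Hence $\operatorname{div}(\rho v_j)=0$ for $j<p$, and we take $w_j=v_j$ for these indices.

For $p\le j<q$, (2.4) and (3.1) give $v_j^0\cdot\nabla V=0$. We claim that $v_j^0=\omega\nabla V$ for a smooth antisymmetric matrix field $\omega$. Write $b=v_j^0$. Away from critical points, take
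$$\omega=(b\otimes\nabla V-\nabla V\otimes b)/|\nabla V|^2.$$
Near a nondegenerate critical point, use $\zeta=\nabla V$ as a coordinate and take
$$\omega_{ik}(\zeta)=\int_0^1t\,(\partial_kb_i-\partial_ib_k)(t\zeta)\,dt.$$
Differentiating $b\cdot\zeta=0$ shows that $\omega\zeta=\int_0^1\frac d{dt}\big(t\,b(t\zeta)\big)dt=b$. A partition of unity proves the claim. The field
$$(w_j)_i=-\frac{\sigma^2}{2\rho}\sum_k\partial_k(\rho\,\omega_{ik})$$
satisfies $\operatorname{div}(\rho w_j)=0$ and $w_j=v_j^0+O(\sigma^2)$.

Thus $w=\sum_{j<q}h^jw_j$ preserves $\mu$, and
$$\|v-w\|_{C^2}\le C(\sigma^2h^p+h^q)=C\sigma^2\varepsilon.$$
Let $\Phi^v$ and $\Phi^w$ be the flows from $0$ to $h$, and set $T=\Phi^w\circ(\Phi^v)^{-1}$. It sends $\mu P$ to $\mu$, and Gronwall's lemma gives (3.3). Finally, $r(y)=\rho(Ty)\det T'(y)/\rho(y)$, which yields (3.4). ∎

**Remark 3.4.** For $j<p$ we found $2v_j\cdot\nabla V=\sigma^2\operatorname{div}v_j$. If $F$ is independent of $\sigma$, letting $\sigma\to0$ gives $v_j^0\cdot\nabla V=0$. By (3.1), the scheme then has low temperature order $p$.

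## 4 Analysis of the invariant measure error

The corrected scheme $T\circ\Psi$ has the invariant measure $\mu$. We compare it with $\Psi$ in two stages. First, $\psi$ is determined up to $O(\varepsilon)$ by its averages near the critical points. Second, a gap between these averages would drive a flux across a level set, and the error of the scheme is too small to balance that flux. Both the flux and the error are proportional to the probability of crossing the same level set, so this exponentially small factor cancels.

Throughout the section $\varepsilon\le1$. This implies
$$h\le\sigma^{2/q},\qquad \sigma\varepsilon\le2\sqrt h. \tag{4.1}$$
We set $\Gamma(x)=|f(x)|^2+\sigma^2$ and $N=\lceil1/h\rceil$.

### 4.1 Transition densities

We lift the kernels to $\mathbb R^d$ and use the same letters for their densities. Let $\widetilde P$ be the kernel of $T\circ\Psi$. The two time reversals
$$R(y,x)=\frac{\rho(x)P(x,y)}{\rho(y)\,r(y)},\qquad \widetilde R(y,x)=\frac{\rho(x)\widetilde P(x,y)}{\rho(y)}$$
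are Markov kernels. Let $g$ be the density of $\mathcal N(0,\sigma^2hI_d)$, and set
$$e(x,y)=h+\sigma^{-2}\big(|y-x|^2+h^2|f(x)|^2\big).$$

**Lemma 4.1.** *Each $Q\in\{P,\widetilde P,R,\widetilde R\}$ satisfies*
$$Q(x,y)=g\big(y-x-hf(x)\big)\,e^{O(e(x,y))}. \tag{4.2}$$
*For $(Q,\widetilde Q)=(P,\widetilde P)$ or $(R,\widetilde R)$,*
$$\big|\log(Q/\widetilde Q)(x,y)\big|\le C\varepsilon\,(|y-x|+h). \tag{4.3}$$

*Proof.* Given $z'=(z_2,\dots,z_l)$, the map $z_1\mapsto y=\Psi(x,h,z)$ is a diffeomorphism with derivative $I+O(h)$. Therefore
$$P(x,y)=\mathbb E_{z'}\big[g(z_1)\det\partial_yz_1\big],\qquad z'\sim\mathcal N(0,\sigma^2hI).$$
Put $u=y-x-hf(x)$. By (2.2),
$$|z_1-u|\le Ch\big(|u|+|z'|+h|f(x)|+h\sigma\big).$$
So $g(z_1)\det\partial_yz_1=g(u)\exp O\big(e(x,y)+|z'|^2/\sigma^2\big)$. Averaging over $z'$ proves (4.2) for $P$.

Since $F$ is bounded, $|z_1|\le|y-x|+Ch$. The same representation then gives
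$$|\nabla_y\log P(x,y)|\le C\,\frac{|y-x|+h}{\sigma^2h}.$$
Together with (3.3) and $\widetilde P(x,Ty)\det T'(y)=P(x,y)$, this proves (4.3) for $(P,\widetilde P)$. With (3.4) it proves (4.3) for $(R,\widetilde R)$. By (4.1), the right-hand side of (4.3) is $O(e(x,y))$. It remains to check (4.2) for $\widetilde R$.

The functions $e(x,y)$ and $e(y,x)$ are comparable. The logarithm of the ratio of $\rho(x)g(y-x-hf(x))$ to $\rho(y)g(x-y-hf(y))$ equals
$$\sigma^{-2}\Big[2V(y)-2V(x)+(y-x)\cdot\big(f(x)+f(y)\big)+\tfrac h2\big(|f(y)|^2-|f(x)|^2\big)\Big],$$
which is $O(e(x,y))$. So (4.2) passes from $\widetilde P$ to $\widetilde R$. ∎

**Lemma 4.2.** *Each of the four kernels satisfies:*

*(a) $|QH-H|\le C_Hh$ for a fixed smooth periodic $H$, and $Q^k|f|^2\le C\Gamma$ for $k\le N$;*

*(b) $Q^Ne^{V/(8\sigma^2)}\le\exp\big(C_0-c_0|f|^2/\sigma^2\big)\,e^{V/(8\sigma^2)}$, with constants $C_0,c_0>0$;*

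*(c) $Q^N(x,y)\ge c\,\sigma^{-d}\exp\big(-C(|y-x|^2+|f(x)|^2)/\sigma^2\big)$.*

*Proof.* Write $y=x+hf(x)+\sigma\sqrt h\,\zeta$ and expand $H$ to second order. By (4.2) and a Gaussian integration in $\zeta$,
$$\log\int e^{(H(y)-H(x))/\sigma^2}Q(x,y)\,dy\le Ch+\frac h{\sigma^2}\big(\nabla H\cdot f+|\nabla H|^2+Ch|f|^2\big)(x), \tag{4.4}$$
where $C$ and $h_0$ depend on $H$ only through $\|\nabla^2H\|$. Jensen's inequality for $\pm H$ gives the first part of (a). For $H=|f|^2$ it gives $Q|f|^2\le|f|^2+Ch\Gamma$, and the second part follows by iteration.

For (b), take $H_a=(V-a|f|^2)/8$ with $0\le a\le a_0$, where $a_0\le\frac12$ and $a_0\|\nabla^2V\|\le\frac18$. The bracket in (4.4) is then at most $-|f|^2/16$. Since $a_0/N\le h/2$,
$$Qe^{H_a/\sigma^2}\le e^{Ch}\,e^{H_{a+a_0/N}/\sigma^2}.$$
Iterate $N$ times, starting from $a=0$.

For (c), (4.2) implies
$$Q(x,y)\ge g(y-x)\exp\Big(-\frac{V(y)-V(x)}{\sigma^2}-Ch-C\,\frac{|y-x|^2+h|f(x)|^2}{\sigma^2}\Big).$$
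Multiply $N$ such bounds and apply Jensen's inequality under the Gaussian random walk bridge $(x_k)$ from $x$ to $y$. The terms in $V$ telescope, and $|V(y)-V(x)|\le C(|f(x)|^2+|y-x|^2)$. Under the bridge,
$$\mathbb E|x_{k+1}-x_k|^2\le N^{-2}|y-x|^2+d\sigma^2h,\qquad \mathbb E|f(x_k)|^2\le C\big(\Gamma(x)+|y-x|^2\big).$$
As $1\le Nh\le2$, this gives (c). ∎

### 4.2 Comparison over a unit time interval

The next lemma compares the two schemes on typical events and on exponentially rare events.

**Lemma 4.3.** *For both pairs $(Q,\widetilde Q)$, all $x$ and all Borel sets $A$,*
$$|Q^N(x,A)-\widetilde Q^N(x,A)|\le C\varepsilon(\sigma+\sqrt h). \tag{4.5}$$
*For each $M>0$ there is $C_M$ such that, if $\varepsilon\le1/C_M$,*
$$|Q^N(x,A)-\widetilde Q^N(x,A)|\le C_M\,\varepsilon\,\big(\widetilde Q^N(x,A)+e^{-M/\sigma^2}\big). \tag{4.6}$$

*Proof.* Let $y\sim Q(x,\cdot)$ and $\ell=\log(Q/\widetilde Q)(x,y)$. By (4.2),
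$$\mathbb E\exp\Big(\frac{|y-x-hf(x)|^2}{4\sigma^2h}\Big)\le Ce^{Ch^2/\sigma^2}.$$
Hence $|y-x|\le Ch+2\sigma\sqrt h\,\Xi$, where $\Xi\ge0$ and $\mathbb P(\Xi>s)\le Ce^{-s^2}$. By (4.3) we can write $\ell=\ell'+\ell''$ with
$$|\ell'|\le C\varepsilon\sigma\sqrt h\,\Xi,\qquad |\ell''|\le C\varepsilon h.$$
Since $\mathbb Ee^{-\ell}=1$,
$$0\le\mathbb E\ell\le\mathbb E\big[\ell^2e^{|\ell|}\big]\le C\varepsilon^2h(\sigma^2+h).$$
Summing these relative entropies over $N$ steps and applying Pinsker's inequality proves (4.5).

The same bound gives $|\mathbb E\ell'|\le C\varepsilon h$. As $\ell'$ is sub-Gaussian,
$$\mathbb Ee^{t\ell}\le\exp\big(C|t|\varepsilon h+Ct^2\varepsilon^2\sigma^2h\big)\qquad\text{for all }t\in\mathbb R.$$
By iteration and Chernoff's bound, the log-likelihood ratio $L$ of the $N$-step path satisfies $|L|\le C\varepsilon(1+\sigma\Xi')$, where $\Xi'$ has the same tail bound as $\Xi$.

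The left-hand side of (4.6) is at most $\mathbb E\big[|L|e^{|L|};X_N\in A\big]$. On $\{\Xi'\le\sqrt{2M}/\sigma\}$ the integrand is at most $C'_M\varepsilon$. By the Cauchy–Schwarz inequality, the complement contributes at most $C\varepsilon e^{-M/\sigma^2}$. This proves (4.6) with $Q^N$ on the right. For $\varepsilon$ small, it can be replaced by $\widetilde Q^N$ at the cost of a factor two. ∎

From now on we work on the torus and put
$$K=P^N,\qquad \widetilde K=\widetilde P^N,\qquad \widetilde K^*=\widetilde R^N.$$
The last two kernels are adjoint in $L^2(\mu)$.

**Lemma 4.4.** *At every point, $|\psi-\widetilde K^*\psi|\le C\varepsilon\,\Gamma^{1/(2q)}\|\psi\|$.*

*Proof.* The invariance of $\mu^h$ reads $\psi=r\,R\psi$. If $(y_k)$ is the chain with kernel $R$ started at $y$, then for every $m$,
$$\psi(y)=\mathbb E\Big[\psi(y_m)\prod_{k<m}r(y_k)\Big]. \tag{4.7}$$
Take $m=N$. By (3.4), the logarithm of the product is bounded by $C\varepsilon h\sum_{k<N}(|f(y_k)|+\sigma^2)$, which is $O(1)$. Lemma 4.2(a) then gives
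$$|\psi-R^N\psi|\le C\varepsilon\,\Gamma^{1/2}\|\psi\|.$$
We conclude with (4.5), since $\sigma+\sqrt h+\Gamma^{1/2}\le C\Gamma^{1/(2q)}$ by (4.1). ∎

### 4.3 Regeneration near the critical points

Divide $\mathbb T^d$ into cubes of side $1/\lceil1/\sigma\rceil$. Fix $A_0\ge1$ with $c_0A_0^2\ge2C_0$. Let $B_1,\dots,B_n$ be the cubes that meet $\{|f|\le A_0\sigma\}$, and let $B$ be their union. Thus $B$ surrounds the saddle points and maxima as well as the minima. We always have $n\le C\sigma^{-d}$, and $n\le C$ in case (ii). Define
$$\nu_j=\mu(\,\cdot\mid B_j),\qquad \Pi\phi=\sum_j\nu_j(\phi)\mathbf 1_{B_j}.$$
The operator $\Pi$ is self-adjoint in $L^2(\mu)$.

On $B_j$ we have $|f|\le C\sigma$ and $V$ varies by $O(\sigma^2)$. So $\nu_j$ has Lebesgue density at most $C\sigma^{-d}$. By Lemma 4.2(c), there is a constant $\beta\in(0,\frac12]$ such that
$$Z=\widetilde K-\beta\Pi,\qquad Z^*=\widetilde K^*-\beta\Pi$$
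are nonnegative kernels. They satisfy $Z1=Z^*1=1-\beta\mathbf 1_B$.

**Lemma 4.5.** *There is a constant $\vartheta<1$ such that $\|Z\|_{L^2(\mu)\to L^2(\mu)}\le\vartheta$. The powers of $Z^*$ tend to zero in the supremum norm, and*
$$\Lambda:=\Big\|\sum_{k\ge0}(Z^*)^k\,\Gamma^{1/(2q)}\Big\|$$
*is at most $C\sigma^{-2}$ in case (i) and at most $C$ in case (ii).*

*Proof.* We first show that, for a large constant $C_1$ and all $\lambda\ge C_1\sigma^2$,
$$Ze^{V/\lambda}\le e^{-c\Gamma/\lambda}e^{V/\lambda},\qquad Z^*e^{V/\lambda}\le e^{-c\Gamma/\lambda}e^{V/\lambda}. \tag{4.8}$$
Put $\alpha=8\sigma^2/\lambda$. Hölder's inequality and Lemma 4.2(b) bound both left-hand sides by
$$(1-\beta\mathbf 1_B)^{1-\alpha}\exp\big(\alpha(C_0-c_0|f|^2/\sigma^2)\big)\,e^{V/\lambda}.$$
Outside $B$, the exponent is at most $-2c_0\Gamma/\lambda$ by the choice of $A_0$. On $B$, the factor in front of $e^{V/\lambda}$ is at most $(1-\beta)^{1/4}$ if $C_1$ is large, and $\Gamma/\lambda$ is bounded. This proves (4.8).

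Take $\lambda=C_1\sigma^2$. Schur's test gives the $L^2$ bound with $\vartheta=e^{-c/C_1}$. The same inequality gives the decay of the powers in the supremum norm, for each fixed $\sigma$.

Next take $\lambda=C_1$. Then $e^{V/\lambda}-Z^*e^{V/\lambda}\ge c\Gamma$, after normalising $\min V=0$. Telescoping gives $\sum_k(Z^*)^k\Gamma\le C$. Since $\Gamma\ge\sigma^2$, we obtain $\Lambda\le C\sigma^{-2}$.

In case (ii), consider the sets
$$D_m=\{2^m\sigma^2\le\Gamma<2^{m+1}\sigma^2\},\qquad m\ge0,$$
and take $\lambda=C_12^m\sigma^2$. By nondegeneracy, for each $x\in D_m$ there is a critical value $V_*$ with $|V(x)-V_*|\le C_2\lambda$. For each of the finitely many critical values, set
$$H=\min\big(1,\ e^{(V-V_*)/\lambda-C_2}\big).$$
By (4.8), $Z^*H\le H$ everywhere. At the points of $D_m$ with $|V-V_*|\le C_2\lambda$,
$$H-Z^*H\ge(1-e^{-c/C_1})\,e^{-2C_2}.$$
Telescoping and summing over $V_*$ gives $\sum_k(Z^*)^k\mathbf 1_{D_m}\le C$, uniformly in $m$. Hence $\Lambda\le C\sum_m(2^{m+1}\sigma^2)^{1/(2q)}$, where $m$ ranges over the nonempty sets $D_m$. This geometric sum is bounded. ∎

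### 4.4 Proof of Theorem 2.3

**Step 1: reduction to finitely many values.** Let
$$\psi_j=\nu_j(\psi),\qquad u=\sum_{k\ge0}(Z^*)^k\beta\Pi\psi.$$
Since $\sum_k(Z^*)^k\beta\mathbf 1_B=1$, each value of $u$ is a convex combination of the $\psi_j$. Moreover $u=Z^*u+\beta\Pi\psi$. Subtracting this from $\psi=Z^*\psi+\beta\Pi\psi+(\psi-\widetilde K^*\psi)$ and using Lemmas 4.4 and 4.5, we get
$$\|\psi-u\|\le C\varepsilon\Lambda\|\psi\|. \tag{4.9}$$
Let $t_1<t_2$ be two consecutive values in $\{\psi_1,\dots,\psi_n\}$, if there are any, and let $D=t_2-t_1$. We shall prove
$$D\le C\varepsilon(1+\Lambda)\|\psi\|. \tag{4.10}$$

**Step 2: the flux across the gap.** Add $n$ isolated points $1,\dots,n$ to the torus, and set $u(j)=\psi(j)=\psi_j$. On pairs of points of the enlarged space, define the measure
$$J(dx,dy)=\mu(dx)Z(x,dy)+\beta\sum_j\Big(\mu|_{B_j}(dx)\,\delta_j(dy)+\delta_j(dx)\,\mu|_{B_j}(dy)\Big).$$
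Both its marginals equal $\mu+\beta\sum_j\mu(B_j)\delta_j$. The equation for $u$ shows that, for every bounded $\phi$,
$$\int\big(u(y)-u(x)\big)\phi(y)\,dJ=\sum_j\phi(j)I_j,\qquad I_j=\beta\int_{B_j}(\psi_j-u)\,d\mu.$$

For $s\in(t_1,t_2)$, let $\phi_s=\mathbf 1_{\{u>s\}}$, and let $\mathcal C_s$ be the set of pairs with $\phi_s(x)\ne\phi_s(y)$. The number $I=\sum_j\phi_s(j)I_j$ does not depend on $s$. Since the two marginals agree,
$$I=\int\big(u(x)-s\big)\big(\phi_s(x)-\phi_s(y)\big)\,dJ=\int_{\mathcal C_s}|u(x)-s|\,dJ. \tag{4.11}$$
Let $\bar u=\max(t_1,\min(u,t_2))$. Integrating (4.11) over $s$ gives
$$\int\big(\bar u(x)-\bar u(y)\big)^2dJ\le2DI. \tag{4.12}$$

**Step 3: crossings are controlled by the flux.** The function $\zeta=\min(\bar u-t_1,\,t_2-\bar u)$ vanishes at the added points. By Lemma 4.5 and (4.12),
$$2(1-\vartheta)\int\zeta^2d\mu\le2\int\zeta\,(\zeta-Z\zeta)\,d\mu=\int\big(\zeta(x)-\zeta(y)\big)^2dJ\le2DI.$$
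From now on, fix $s=(t_1+t_2)/2$. A pair in $\mathcal C_s$ satisfies either $|u(x)-s|\ge D/4$ or $\zeta(x)>D/4$. Using (4.11) in the first case and the last display in the second, we obtain
$$J(\mathcal C_s)\le C\,I/D. \tag{4.13}$$

We also need a crude lower bound on $I$. Choose $i$ and $j$ with $\psi_i=t_1$ and $\psi_j=t_2$. For $x\in B_i$ and $y\in B_j$,
$$\tfrac13D^2\le\big(\bar u(x)-t_1\big)^2+\big(\bar u(y)-\bar u(x)\big)^2+\big(t_2-\bar u(y)\big)^2.$$
Integrate against $\nu_i\otimes\nu_j$. Every cube has $\mu$-measure at least $e^{-C/\sigma^2}$. On $B_i\times B_j$ we have $Z=\widetilde K\ge e^{-C/\sigma^2}$, by Lemma 4.2(c). So each of the three integrals is at most $e^{C/\sigma^2}$ times the left-hand side of (4.12). Hence there is a constant $M$ with
$$I/D\ge e^{-M/\sigma^2}. \tag{4.14}$$

**Step 4: the flux is controlled by the error of the scheme.** Let $I'$ be the first integral in (4.11), with $u(x)$ replaced by $\psi(x)$ and $\phi_s$ unchanged. By (4.9),
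$$|I-I'|\le C\varepsilon\Lambda\|\psi\|\,J(\mathcal C_s). \tag{4.15}$$
Because $\psi(j)=\nu_j(\psi)$, the terms containing $\phi_s(j)$ cancel in $I'$. What remains is
$$I'=\int(\psi-s)\big(\phi_s-\widetilde K\phi_s\big)\,d\mu=\int\psi\,\big(K\phi_s-\widetilde K\phi_s\big)\,d\mu.$$
The second equality uses that $\widetilde K$ preserves $\mu$ and that $K$ preserves $\psi\mu$.

Let $A_x=\{y\in\mathbb T^d:\phi_s(y)\ne\phi_s(x)\}$. Then
$$|K\phi_s-\widetilde K\phi_s|(x)=|K(x,A_x)-\widetilde K(x,A_x)|.$$
If $x,y\in B_j$ lie on different sides of the level set, then one of the pairs $(x,j)$, $(j,y)$ belongs to $\mathcal C_s$. Therefore $\int\widetilde K(x,A_x)\,d\mu(x)\le J(\mathcal C_s)$. Applying (4.6) with the constant $M$ of (4.14) gives, for $\varepsilon$ small,
$$|I'|\le C\varepsilon\|\psi\|\big(J(\mathcal C_s)+e^{-M/\sigma^2}\big).$$
Combining this with (4.13), (4.14) and (4.15), we find
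$$I\le C\varepsilon(1+\Lambda)\|\psi\|\;I/D.$$
Since $I>0$, this is (4.10).

**Step 5: conclusion.** There are fewer than $n$ gaps. By (4.9) and (4.10), the oscillation of $\psi$ is at most $Cn(1+\Lambda)\varepsilon\|\psi\|$. As $\int\psi\,d\mu=1$,
$$\|\psi-1\|\le Cn(1+\Lambda)\,\varepsilon\,\big(1+\|\psi-1\|\big).$$
The factor $n(1+\Lambda)\varepsilon$ is $O(h^p\sigma^{-d-4})$ in case (i) and $O(\varepsilon)$ in case (ii). For $\varepsilon_0$ small, the last term is absorbed on the left, and the theorem follows. ∎

## 5 Construction of integrators for low temperatures

In this section $V$ is a Morse function.

### 5.1 Low temperature order conditions for Runge–Kutta schemes

Consider (1.3) with $l=1$ and $\sum b_i=1$. Set $c_i=\sum_ja_{ij}$ and $\gamma_i=1+c_i-2d_i$.

**Theorem 5.1.** *The function (2.4) satisfies*
$$
\begin{aligned}
V_h=V&+h^2\Big(\sum b_i\gamma_i-\tfrac12\Big)f\cdot f'f+\frac{h^3}2\Big(\sum b_i\gamma_i^2-\tfrac13\Big)f\cdot f''(f,f)\\
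&+h^3\Big(\sum b_ia_{ij}\gamma_j-\big(\textstyle\sum b_id_i\big)^2\Big)|f'f|^2+O(h^4).
\end{aligned}
$$
*In particular, the conditions of Table 1, taken up to $q$, give low temperature order $q=2$ or $3$.*

| $q$ | Term of $V_h$ | Condition |
|---|---|---|
| 2 | $f\cdot f'f$ | $\sum b_i\gamma_i=\frac12$ |
| 3 | $f\cdot f''(f,f)$ | $\sum b_i\gamma_i^2=\frac13$ |
| 3 | $f\cdot f'f'f$ | $\sum b_ia_{ij}\gamma_j=(\sum b_id_i)^2$ |

*Table 1: Low temperature order conditions.*

*Proof.* Evaluate all derivatives at $y$. The minimiser in (2.4) has the form $z=-2hf+h^2\zeta$ with $\zeta=O(1)$. Put
$$\kappa=\sum b_i\gamma_i,\qquad \kappa'=\sum b_ia_{ij}\gamma_j,\qquad \kappa''=\sum b_id_i.$$
Expanding the stages about $y$ gives $Y_i=y+h\gamma_if+O(h^2)$ and
$$x-y=hf-h^2(\zeta+\kappa f'f)+h^3\Big((1-\kappa'')f'\zeta+(\kappa-\kappa')f'f'f-\tfrac12\sum b_i\gamma_i^2\,f''(f,f)\Big)+O(h^4).$$
Since $f'$ is symmetric, $V(x)+|z|^2/(4h)-V(y)$ equals
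$$h^2(\kappa-\tfrac12)f\cdot f'f+h^3\Big(\tfrac14|\zeta|^2+\kappa''\,\zeta\cdot f'f+\kappa'|f'f|^2+\tfrac12\big(\textstyle\sum b_i\gamma_i^2-\tfrac13\big)f\cdot f''(f,f)\Big)+O(h^4).$$
Minimise over $\zeta$. ∎

Of the eight conditions of orders two and three in [10, Table 1], these are exactly the three attached to trees without lianas. Order $p=2$ requires the first of them together with $\sum b_id_i^2-2\sum b_id_i=-\frac12$.

**Examples.**

- The Euler–Maruyama method has $p=q=1$, so its relative error is $O(h/\sigma^2)$.
- The method $X_{n+1}=X_n+hf(X_n+\frac\sigma4\sqrt h\,\xi_n)+\sigma\sqrt h\,\xi_n$ has the same cost and $q=2$. Its relative error is $O(h+h^2/\sigma^2)$.
- The trapezoidal rule has $p=q=2$, with $V_h=V+\frac{h^3}{12}f\cdot f''(f,f)+O(h^4)$.
- The method (1.5) has $b=(\frac16,\frac23,\frac16)$, $d=(0,\frac12,0)$ and $\gamma=(1,\frac12,0)$. It satisfies all four conditions above, and its relative error is $O(h^2+h^3/\sigma^2)$.

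### 5.2 Optimality

The temperature-dependent term of Theorem 2.3(ii) is attained by every scheme, on every Morse potential for which its low temperature order is exactly $q$.

**Theorem 5.2.** *In Theorem 2.3(ii), let $F$ be independent of $\sigma$, and suppose that $V_h=V+h^{q+1}E+O(h^{q+2})$ with $E\not\equiv0$. Then, for $\varepsilon$ small enough,*
$$\|\psi-1\|\ge c\,h^q/\sigma^2-Ch^p.$$

*Proof.* By (3.1), $v_q^0\cdot\nabla V=-(q+1)E$. In the proof of Theorem 3.3,
$$v(s)-w(s)=s^qv_q^0+O(\sigma^2s^p+s^{q+1})\qquad\text{in }C^1.$$
Along the flow of $v$, the logarithm of $d(\mu P_s)/d\mu$ has derivative
$$-\rho^{-1}\operatorname{div}(\rho v)=2\sigma^{-2}(v-w)\cdot\nabla V-\operatorname{div}(v-w).$$
Integrating from $0$ to $h$ gives
$$\log r=-2h^{q+1}\sigma^{-2}E+O\big(h^{p+1}+h^{q+2}\sigma^{-2}\big).$$

Choose $y$ with $E(y)\ne0$, and use (4.7) with $m=\lfloor\tau/h\rfloor$, where $\tau\le1$ is a small constant. The logarithm of the product in (4.7) is $O(\tau\varepsilon)$. By Lemma 4.2(a), $\mathbb E\,E(y_k)=E(y)+O(\tau)$ for $k\le m$. Hence
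$$\mathbb E\prod_{k<m}r(y_k)-1=-2mh\,\frac{h^q}{\sigma^2}\big(E(y)+O(\tau+h)\big)+O\big(\tau h^p+\tau^2\varepsilon^2\big).$$
By (4.7), the left-hand side is at most $C\|\psi-1\|$ in absolute value. Fix $\tau$ small, and then take $\varepsilon$ small. ∎

**Example.** The factor $\sigma^{-2}$ also appears in the weights of the wells. Let $d=1$, and let $U$ be an even Morse function whose global minima are $0$ and $\frac12$. Write $f=-U'$, and choose $U$ with $\int_0^{1/2}ff'^2\,dx\ne0$; it suffices to make the barrier much steeper on one side. Define a periodic function $\Upsilon$ by $\Upsilon'=-f^2f''/12$. Then
$$\Upsilon(\tfrac12)-\Upsilon(0)=\tfrac16\int_0^{1/2}ff'^2\,dx\ne0.$$

Apply the trapezoidal rule to the potential $V=U-h^2\Upsilon$. Viewed as a scheme for $U$, it has order two. The extra drift $h^2\Upsilon'$ adds $h^3f\Upsilon'$ to (2.4), which cancels the term $h^3f^3f''/12$. So $q=3$, and $\mu^h$ agrees with the Gibbs measure of $U$ up to a relative error $O(h^2+h^3/\sigma^2)$.

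On the other hand, for $h\le\sigma$, passing from $U$ to $V$ multiplies the ratio of the Gibbs weights of the two wells by
$$\exp\Big(2h^2\big(\Upsilon(0)-\Upsilon(\tfrac12)\big)/\sigma^2+O(h^2)\Big).$$
For $\sigma$ small and $h\le\sigma$, the total variation error of the trapezoidal rule on $V$ is therefore at least $c\,h^2/\sigma^2$.

### 5.3 Postprocessed integrators

Following [21], let a scheme of order $p-1\ge1$ be combined with a postprocessor
$$\overline\Psi(x,h,z)=x+\bar d_0z_1+h\overline F(x,h,z).$$
We assume that $\overline F$ is smooth, periodic in $x$, independent of $\sigma$, bounded with all its derivatives, and that $\overline F(x,h,0)=0$ at the critical points of $V$. Runge–Kutta postprocessors have these properties. The conditions of [10, 21] on its kernel $\overline P$ are
$$\overline P\phi=\phi+\sum_{i=1}^{p-2}\alpha_ih^i\mathcal L^i\phi+h^{p-1}\overline{\mathcal A}\phi+O_\sigma(h^p),\qquad \big(\mathcal A_{p-1}+[\mathcal L,\overline{\mathcal A}]\big)^*\rho=0. \tag{5.1}$$

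**Theorem 5.3.** *Under Assumption 2.1, suppose that (5.1) holds for every $\sigma$. If $h^p/\sigma^2$ is small enough, then*
$$\Big\|\frac{d(\mu^h\overline P)}{d\mu}-1\Big\|\le C\,\frac{h^p}{\sigma^2}.$$

*Proof.* Apply Proposition 3.1 to $\overline\Psi$, with coefficients $\bar v_j$. The computation (3.5) gives
$$\mu(\overline{\mathcal A}\phi)=\mu(b\cdot\nabla\phi),\qquad b=\bar v_{p-2}/(p-1).$$
The field $b$ is bounded in every $C^k$. Its limit as $\sigma\to0$ vanishes at the critical points, so $|b|\le C(|f|+\sigma^2)$.

Let $\Theta=\mathrm{id}-h^{p-1}b$, and consider the conjugated scheme
$$\Psi'(x,h,z)=\Theta^{-1}\big(\Psi(\Theta x,h,z)\big).$$
It has the form (2.1) with uniformly bounded derivatives, and the bound on $b$ gives (2.2). Its kernel is
$$P'=P+h^p[\mathcal L,b\cdot\nabla]+O_\sigma(h^{p+1}).$$
Since $\mu\mathcal L=0$, we have $\mu([\mathcal L,b\cdot\nabla]\phi)=\mu([\mathcal L,\overline{\mathcal A}]\phi)$. By (5.1), $\Psi'$ has order $p$. Theorem 2.3(ii) shows that $\mu^h$ is the image under $\Theta$ of a measure $\psi'\mu$ with $\|\psi'-1\|\le Ch^p/\sigma^2$.

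Let $P''$ be the kernel of $\overline\Psi(\Theta x,h,z)$, so that $\mu^h\overline P=(\psi'\mu)P''$. We have
$$\mu P''\phi-\mu(\phi)=h^{p-1}\mu\big(\overline{\mathcal A}\phi-b\cdot\nabla\phi\big)+O_\sigma(h^p)=O_\sigma(h^p).$$
Theorem 3.3, with $p-1$ in place of both $p$ and $q$, gives $d(\mu P'')/d\mu=1+O(h^p/\sigma^2)$. The result follows from the positivity of $P''$. ∎

**Example.** The Leimkuhler–Matthews method [11], in the postprocessed form of [21], reads
$$X_{n+1}=X_n+hf\big(X_n+\tfrac\sigma2\sqrt h\,\xi_n\big)+\sigma\sqrt h\,\xi_n,\qquad \overline X_n=X_n+\tfrac\sigma2\sqrt h\,\overline\xi_n.$$
It satisfies (5.1) with $p=2$. With one force evaluation per step, it therefore reproduces the Gibbs density of any Morse potential with relative error $O(h^2/\sigma^2)$, provided that $h/\sigma$ is small.
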